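# Seidel elements and the toric mirror map without localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** González and Iritani expressed the Seidel elements of a smooth projective toric variety with $-K_X$ nef in terms of the mirror map, and showed that they determine this map. We prove both results from the general properties of ordinary genus-zero Gromov–Witten invariants. The proof uses no mirror theorem, equivariant invariants, localization or descendants. It examines one quantum product on a bundle over a product of projective spaces, and then applies flatness of the small quantum connection.

## 1. Introduction

### 1.1. The theorems

Let $X$ be a smooth projective toric variety of dimension $n$ with $-K_X$ nef. Let $v_1,\dots,v_m$ be the primitive ray generators, $D_i$ the toric divisors, and $x_i$ the homogeneous coordinates. Cohomology is rational. For an integer vector $a$, put $|a|=\sum a_i$, and write $a=a_+-a_-$ for its positive and negative parts. Through $d_i=D_i\cdot d$ we identify
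$$H_2(X,\mathbb Z)=\mathbb L:=\Big\{d\in\mathbb Z^m:\sum d_iv_i=0\Big\}.$$
Let $\mathrm{NE}\subset\mathbb L$ be the set of lattice points of the Mori cone. On it, $|d|=c_1(X)\cdot d\ge0$. Let $\Lambda$ be the ring of series $\sum_{d\in \mathrm{NE}}c_dq^d$ over $\mathbb Q$. Let $\Lambda_0$ be the subring supported on $|d|=0$, with maximal ideal $\mathfrak m$.

**Seidel elements.** For $k\in\mathbb N^m$ (with $0\in\mathbb N$), put
$$E_k=\big(X\times(\mathbb C^2\setminus0)\big)/\mathbb C^\times,\qquad s\cdot([x_i],w)=([s^{-k_i}x_i],sw).$$
This is an $X$-bundle over $\mathbb P^1$. We write $\iota$ for the inclusion of a fibre. For the basis vector $k=e_j$, a point of $D_j$ defines a section class $\sigma_0$. With dual bases $\phi_\mu,\phi^\mu$ of $H^*(X)$, the Seidel element of $D_j$ is
$$\widetilde S_j=\sum_{d,\mu}\langle\iota_*\phi_\mu\rangle^{E_{e_j}}_{0,1,\sigma_0+d}\;\phi^\mu q^d .$$

**The mirror map.** Put
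$$g_j(y)=\sum_{\substack{d\in\mathrm{NE},\ |d|=0\\ d_j<0,\ d_i\ge0\ (i\ne j)}}\frac{(-1)^{d_j}(-d_j-1)!}{\prod_{i\ne j}d_i!}\,y^d. \tag{1}$$
This is $g_0^{(j)}$ in [GI]. The coefficients of Givental's $I$-function are
$$I_d=\prod_i\frac{\prod_{k\le0}(D_i+kz)}{\prod_{k\le d_i}(D_i+kz)}=O\big(z^{-|d|-\#\{i\,:\,d_i<0\}}\big).$$
Expanding gives $\sum I_dy^d=1-z^{-1}\sum g_iD_i+O(z^{-2})$. The mirror map is read off from the $z^{-1}$ term, so it is the explicit substitution
$$q^d=y^d\exp\Big(-\sum_i d_i\,g_i(y)\Big). \tag{2}$$
Let $\vartheta_j$ be the derivation $\vartheta_jy^d=d_jy^d$. The Batyrev element $\widetilde D_j$ is defined by $\widetilde D_j\cdot d=\vartheta_j\log q^d$, that is,
$$\widetilde D_j=D_j-\sum_i(\vartheta_jg_i)D_i. \tag{3}$$

The following are the two main theorems of [GI].

**Theorem A.** *Under the mirror map, $\widetilde S_j=e^{-g_j}\widetilde D_j$.*

**Theorem B.** *The Batyrev elements are uniquely characterized by three conditions:*

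1. *$\widetilde D_j=H_j\widetilde S_j$ for some scalar power series $H_j$ in $q$;*
2. *$\widetilde D_j=\widetilde S_j$ if $(-K_X)^{n-1}\cdot D_j>0$;*
3. *$\sum c_j\widetilde D_j=0$ whenever $\sum c_jD_j=0$ with $c_j\in\mathbb Q$.*

*In particular, the Seidel elements determine the mirror map.*

### 1.2. Previous proofs and what is new

I know two routes to Theorem A. Both rest on virtual localization for equivariant descendant invariants.

- González and Iritani [GI] apply Givental's mirror theorem [Gi] to the bundles $E_{e_j}$. You [Y] extended their result to toric stacks.
- Iritani [I1, I2] gave the most conceptual proof. It uses the shift operators of equivariant quantum cohomology (see [BMO]). Its key step is a virtual localization computation showing that the descendant fundamental solution intertwines these operators with explicit difference operators. It also covers non-nef and non-compact toric manifolds, which are not treated here.

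**What is new is a proof of Theorem A, at full strength, using only non-equivariant three-point invariants without descendants.** The only curve counts evaluated are those of a line through two points and of a $(1,1)$-curve through three points. The hypergeometric coefficients in (1) come from differentiating $\log y_i$. The difficulty is not moved into a citation: Givental's theorem for $X$ follows from the argument in a few lines (Section 6).

The idea that Seidel elements define commuting vector fields, whose flow gives the mirror coordinates, is Iritani's [I1]. Our operator $T_j$ replaces his shift operator. It is a rescaled power of an ordinary quantum connection operator, so its commutation properties are automatic. This is in the spirit of the Fourier picture of Teleman and Iritani [I3]. The use of $m$ Kähler variables follows [CLLT]. The deduction of Theorem B shortens the one in [GI].

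### 1.3. What is assumed

Besides textbook toric geometry [F], we use three general facts.

**(F1)** The genus-zero dimension, divisor and associativity axioms hold. The virtual class is an algebraic cycle class, equal to the fundamental class in the unobstructed case [B, CK].

**(F2)** Let $Y'$ be the zero locus of a transverse section of a globally generated bundle $W$ on a smooth projective variety $Y$. Let $W_\beta$ be the bundle on $\overline M_{0,3}(Y,\beta)$ with fibre $H^0(f^*W)$ at $f$. The virtual classes of $\overline M_{0,3}(Y',\beta')$, summed over $\beta'\mapsto\beta$, push forward to $e(W_\beta)\cap[\overline M_{0,3}(Y,\beta)]^{\rm vir}$ [KKP].

**(F3)** If $B$ is a product of projective spaces, then $\overline M_{0,3}(B,\beta)$ is a smooth connected stack, and the invariants of $B$ are enumerative [FP, KP].

## 2. Bundles with fibre $X$

This section contains standard material, with proofs for completeness.

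Call $b\in\mathbb N^m$ *conical* if the $v_i$ with $b_i>0$ span a cone of the fan. Since the fan is complete and smooth, every coset of $\mathbb L$ in $\mathbb Z^m$ contains exactly one conical vector.

For $N\ge1$ and $k^1,\dots,k^l\in\mathbb N^m$, let
$$Y=\big(X\times(\mathbb C^{N+1}\setminus0)^l\big)/(\mathbb C^\times)^l\ \xrightarrow{\ \pi\ }\ B=(\mathbb P^N)^l. \tag{4}$$
The $\nu$-th $\mathbb C^\times$ acts on $x_i$ with weight $-k_i^\nu$ and on the $\nu$-th $\mathbb C^{N+1}$ with weight $1$. Let $U_i$ be the divisor $x_i=0$, with class $u_i$, and let $h_\nu$ be the hyperplane classes of $B$. The variety $Y$ is smooth, projective and toric. Its cohomology is generated by the $u_i$ and $h_\nu$, and $c_1(Y)=\sum u_i+(N+1)\sum h_\nu$.

We write a curve class as $\beta=(d,a)$, where
$$a=h\cdot\beta\in\mathbb Z^l,\qquad d=u\cdot\beta+\sum_\nu a_\nu k^\nu\in\mathbb L.$$
*If $\beta$ is effective, then $a\ge0$ and $d\in\mathrm{NE}$.* Indeed, a nef line bundle $\omega$ on $X$ is generated by monomials in the $x_i$. Replace $x_i$ by $x_i\prod_\nu w_\nu^{k_i^\nu}$, where $w_\nu$ runs over the coordinates of the $\nu$-th $\mathbb C^{N+1}$. The resulting sections generate a line bundle on $Y$ whose degree on $\beta$ is $\omega\cdot d$. Hence $\omega\cdot d\ge0$.

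Let $K$ be the ring of series $\sum_{e\in\mathbb Z^m}c_eQ^e$ supported in finitely many translates of $\mathrm{NE}$. It contains $\Lambda$, with $q^d=Q^d$. Weighting $\beta$ by $Q^{u\cdot\beta}t^a$ defines the small quantum product $*$ of $Y$ over $K[[t_1,\dots,t_l]]$. Summing over section classes, put
$$S(k)=\sum_{\beta,\mu}\langle\iota_*\phi_\mu\rangle^{E_k}_{0,1,\beta}\,\phi^\mu Q^{u\cdot\beta}\in H^*(X)\otimes K.$$
Since $u\cdot\sigma_0=-e_j$, we have $\widetilde S_j=Q_jS(e_j)$.

**Lemma 1.** *(a) At $t=0$, the restriction $\iota^*$ is a homomorphism of quantum rings.*

*(b) Let $C\subset B$ be a line in one factor, or the diagonal of $B=\mathbb P^1\times\mathbb P^1$, and write $Y|_C=E_k$. Let $\eta,\eta'\in H^*(B)$ be homogeneous with $\langle\eta,\eta',\mathrm{pt}\rangle^B_{[C]}=1$. Then the coefficient of $t^{[C]}$ in $\iota^*(\eta*\eta')$ is $S(k)$.*

*Proof.* Any $\phi\in H^*(X)$ extends to some $\hat\phi\in H^*(Y)$, and $\iota_*\phi=\hat\phi\cdot\pi^*\mathrm{pt}$. The pairing of $\iota^*(\alpha*\alpha')$ with $\phi$ is the generating series of the invariants $\langle\alpha,\alpha',\iota_*\phi\rangle^Y_\beta$.

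In (a), let $C$ be a point. In every case $C$ is cut out by a transverse section of a globally generated bundle $W$ on $B$. Let $\epsilon$ be the Euler class in (F2) on $\overline M_{0,3}(B,\pi_*\beta)$. Its pullback is the corresponding Euler class for $Y|_C\subset Y$. So inserting $\epsilon$ turns invariants of $Y$ into invariants of $Y|_C$.

In (a), $\pi_*\beta=0$ and $\epsilon=\mathrm{ev}_3^*\mathrm{pt}$, which proves the claim.

In (b), choose a hyperplane class $h_\nu$ of degree $1$ on $C$. On $\overline M_{0,3}(B,[C])$,
$$\mathrm{ev}_1^*\eta\ \mathrm{ev}_2^*\eta'\ \mathrm{ev}_3^*\mathrm{pt}=\epsilon\ \mathrm{ev}_1^*h_\nu\ \mathrm{ev}_2^*h_\nu\ \mathrm{ev}_3^*h_\nu$$
by (F3), because both sides have top degree and integral $1$. Pull this back, multiply by $\mathrm{ev}_3^*\hat\phi$, and integrate. We obtain
$$\langle\eta,\eta',\iota_*\phi\rangle^Y=\langle h_\nu,h_\nu,\iota_*\phi\rangle^{E_k}=\langle\iota_*\phi\rangle^{E_k}.\qquad\square$$

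**Lemma 2** (Seidel's relation [S, MT]). *We have $S(k)*S(k')=S(k+k')$ and $S(0)=1$. The element $S(k)$ is invertible and depends only on $k$ modulo $\mathbb L$.*

*Proof.* Take $N=1$ and $(k^1,k^2)=(k,k')$ in (4). Apply $\iota^*$ to the coefficient of $t_1t_2$ in
$$(h_1*h_1)*(h_2*h_2)=(h_1*h_2)*(h_1*h_2).$$
By the divisor axiom, $t_\nu$ divides $h_\nu*h_\nu$, and $t_1t_2$ divides $h_1*h_2-h_1h_2$. By Lemma 1, the left side gives $S(k)*S(k')$. On the right, the cross terms vanish by Lemma 1(a), since $\iota^*(h_1h_2)=0$. The remaining term $(h_1h_2)*(h_1h_2)$ gives $S(k+k')$ by Lemma 1(b), since one $(1,1)$-curve passes through three general points.

The constant sections of $X\times\mathbb P^1$ give $S(0)$ the constant term $1$. So $S(0)$ is an invertible idempotent, hence equals $1$. Cocharacters in $\mathbb L$ act trivially on $X$, so $S(k)$ depends only on $k+\mathbb L$. The conical vector in $-k+\mathbb L$ gives its inverse. $\square$

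## 3. The key quantum product

Fix $N\ge2$. Let $E\to(\mathbb P^N)^m$ be the bundle (4) with $l=m$ and $k^j=e_j$. For $\beta=(d,a)$,
$$u\cdot\beta=d-a,\qquad c_1(E)\cdot\beta=|d|+N|a|. \tag{5}$$
The $u_i$ are linearly independent, because $u_i\cdot(0,e_j)=-\delta_{ij}$.

**Lemma 3.** *We have $h_j*h_j^p=h_j^{p+1}$ for $p<N$, and*
$$h_j*h_j^N=t_jQ_j^{-1}\sum_iA_{ij}u_i\qquad\text{with } A_{ij}\in\delta_{ij}+\mathfrak m .$$
*Moreover $\widetilde S_j=\sum_iA_{ij}D_i$.*

*Proof.* Let $p\le N$. By the divisor axiom, a class $\beta=(d,a)\ne0$ contributes to $h_j*h_j^p$ the cycle
$$a_j\,\mathrm{ev}_{2*}\big(\mathrm{ev}_1^*h_j^p\cap[\overline M_{0,2}(E,\beta)]^{\rm vir}\big),$$
of codimension $p+1-|d|-N|a|$. It vanishes unless $a=e_j$ and $|d|\le1$, and then its codimension is at most $1$.

Every curve with $|d|\le1$ lies in $\bigcup U_i$. Indeed, a component of class $(d',a')$ not contained in this union has $d'\ge a'\ge0$ by (5), so $d'\neq 0$. Then $\sum d_i'v_i=0$ forces $|d'|\ge2$, whereas $|d'|\le|d|$.

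The cycle is therefore supported on $\bigcup U_i$. It vanishes in codimension $0$. In codimension $1$, which means $p=N$ and $|d|=0$, it is a linear combination of the $u_i$. This gives the stated products with $A_{ij}\in\Lambda_0$.

Now take $d=0$. The class $(0,e_j)$ is not a sum of two nonzero effective classes, and it has degree $-1$ on $U_j$. So its curves are irreducible and lie in $U_j$. The $j$-th $\mathbb C^\times$ fixes $D_j$ pointwise, so $U_j=\mathbb P^N\times Z$. On $U_j$, the classes $u_i,h_i$ with $i\ne j$ come from $Z$ and span $H^2(Z)$. Hence the curves of class $(0,e_j)$ are exactly the lines in the slices $\mathbb P^N\times\mathrm{pt}$.

These lines are unobstructed, since their normal bundles are filtered by $\mathcal O(1)$, $\mathcal O$ and $\mathcal O(-1)$. One line passes through two points, so the cycle is $[U_j]$. Thus $A_{ij}\in\delta_{ij}+\mathfrak m$.

The last assertion is Lemma 1(b) with $\eta=h_j$ and $\eta'=h_j^N$. $\square$

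## 4. Proof of Theorem A

The rest of the proof is algebra. On $H^*(E)\otimes K[[t]][t^{-1},z]$ consider the quantum connection operators
$$\nabla_i=zQ_i\partial_{Q_i}+u_i*,\qquad \Theta_j=zt_j\partial_{t_j}+h_j* .$$
They all commute, by associativity and the divisor axiom. Define
$$V_j=Q_j^{-1}\sum_iA_{ij}\,Q_i\partial_{Q_i},\qquad P_j=Q_j^{-1}\sum_iA_{ij}\nabla_i,\qquad T_j=t_j^{-1}\Theta_j^{N+1}.$$
The $T_j$ commute with each other, with multiplication by $K[z]$, and with all the $P_i$. Lemma 3 says that
$$T_j1=P_j1. \tag{6}$$
Give $Q_i$ and $z$ degree $1$, and give $H^{2p}(E)$ degree $p$.

### Step 1. The $V_j$ are coordinate vector fields

By (6), $P_iP_j1=P_iT_j1=T_jP_i1=T_jT_i1$, which is symmetric in $i$ and $j$. If $[V_i,V_j]=\sum c_kQ_k\partial_{Q_k}$, then $0=[P_i,P_j]1=z\sum c_ku_k$. The $u_k$ are independent, so $[V_i,V_j]=0$.

Since $A$ is the identity modulo $\mathfrak m$, the Euler field can be written uniquely as
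$$\mathcal E:=\sum_iQ_i\partial_{Q_i}=\sum_iy_iV_i,\qquad y_i\in Q_i(1+\mathfrak m).$$
The field $V_j$ has degree $-1$, so $V_j=[V_j,\mathcal E]=\sum_iV_j(y_i)V_i$. Hence $V_j(y_i)=\delta_{ij}$.

The substitution $Q_i\mapsto y_i$ is an automorphism of $K$ preserving $\Lambda$ and degrees. We may therefore use the $y_i$ as coordinates, and then
$$V_j=\partial/\partial y_j,\qquad Q_i=y_ie^{-f_i},\qquad f_i=\sum_{0\ne d\in\mathrm{NE},\ |d|=0}f_{i,d}\,y^d .$$
Here $\vartheta_j=y_jV_j$, and $A_{ij}=Q_jV_j(\log Q_i)=e^{-f_j}(\delta_{ij}-\vartheta_jf_i)$. By Lemma 3,
$$q^d=y^d\exp\Big(-\sum_i d_if_i\Big),\qquad \widetilde S_j=e^{-f_j}\Big(D_j-\sum_i(\vartheta_jf_i)D_i\Big). \tag{7}$$
This is Theorem A with $f_i$ in place of $g_i$. It remains to compute $f_i$.

### Step 2. The GKZ equations

We claim that
$$P^a1=P^{a'}1\qquad\text{if } a,a'\in\mathbb N^m,\quad a-a'\in\mathbb L,\quad |a|,|a'|<N. \tag{8}$$
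We prove this by expanding $P^a1$ in a flat frame for an auxiliary connection.

*Flat sections.* Put $F_j=P_j-T_j$, and call $s$ *flat* if $F_js=0$ for all $j$. We have the Leibniz rule
$$F_j(\gamma s)=\gamma F_js+zV_j(\gamma)s\qquad(\gamma\in K[z]). \tag{9}$$
Put $R_i=y_iP_i+\Theta_i$. From $[P_j,y_i]=z\delta_{ij}$ and $[T_j,\Theta_i]=z\delta_{ij}T_j$ we get $[F_j,R_i]=z\delta_{ij}F_j$. Also $[F_j,P_i]=0$, and $1$ is flat by (6). Hence all the sections $P^bR^c1$, for $b,c\in\mathbb N^m$, are flat.

*A frame.* Let $M=H^{<2N}(E)\otimes\Lambda[z]$. By (5), a quantum product of degree less than $N$ does not involve $t$. So $y_jP_j$ and $R_j$ send elements of $M$ of degree $p<N-1$ to elements of $M$ of degree $p+1$. Modulo $z$ and the $q^d$ with $d\ne0$, they act as cup product with $u_j$ and $u_j+h_j$. Moreover
$$y^bP^b=\prod_j\prod_{k=0}^{b_j-1}(y_jP_j-kz).$$
Thus, for $|b|+|c|<N$, the element $y^bP^bR^c1$ lies in $M$, has degree $|b|+|c|$, and reduces to $u^b(u+h)^c$.

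Choose monomials $u^b(u+h)^c$ forming a basis of $H^{<2N}(E)$. The corresponding elements $y^bP^bR^c1$ form a $\Lambda[z]$-basis of $M$. Indeed, the transition matrix is block triangular by degree, and its diagonal blocks are the identity modulo $\mathfrak m$.

*Expansion.* Expand $y^aP^a1$ in this basis and divide by $y^a$. This gives
$$P^a1=\sum\gamma_{b,c}\,P^bR^c1,\qquad y^{a-b}\gamma_{b,c}\in\Lambda[z],\qquad\deg\gamma_{b,c}=-|c| .$$
All these sections are flat, and those on the right are independent over $K[z]$. So (9) gives $V_j\gamma_{b,c}=0$ for all $j$, that is, $\gamma_{b,c}\in\mathbb Q[z]$.

Suppose $\gamma_{b,c}\neq0$. By degree, $c=0$ and $\gamma_{b,0}\in\mathbb Q$. Then $y^{a-b}\in\Lambda$, so $b\in a+\mathbb L$. Also $u^b\ne0$, so the divisors $U_i$ with $b_i>0$ meet, and $b$ is conical. Therefore
$$P^a1=\gamma\,P^b1,$$
where $\gamma\in\mathbb Q$ and $b$ is the unique conical vector in $a+\mathbb L$.

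Set $z=t=0$ and apply $\iota^*$. By Lemmas 1(a) and 3, $P_j$ becomes multiplication by $S(e_j)$. Lemma 2 then gives $S(a)=\gamma S(b)$, and also $S(a)=S(b)\ne0$. So $\gamma=1$. The same $b$ serves for $a'$, which proves (8).

### Step 3. Reading off the coefficients

We have $P_j1=\sum_iV_j(\log Q_i)u_i$, and $P_j-zV_j$ does not involve $z$. So for $a\ne0$,
$$P^a1=z^{|a|-1}\sum_i(\partial_y^a\log Q_i)\,u_i+\text{lower powers of }z .$$
Let $0\ne d\in\mathrm{NE}$ with $|d|=0$ and $|d_+|<N$. Applying (8) to $d_+$ and $d_-$ gives
$$\partial_y^{d_+}(\log y_i-f_i)=\partial_y^{d_-}(\log y_i-f_i).$$
Compare the coefficients of $y^{-d_-}$. On the left it is $-f_{i,d}\prod_{d_k>0}d_k!$. On the right only $\log y_i$ can contribute. It does so exactly when $d_-=pe_i$ for some $p>0$, and then it contributes $(-1)^{p-1}(p-1)!$. Hence
$$f_{i,d}=\begin{cases}\dfrac{(-1)^{d_i}(-d_i-1)!}{\prod_{k\ne i}d_k!}&\text{if } d_i<0\text{ and }d_k\ge0\text{ for all }k\ne i,\\[2mm]0&\text{otherwise.}\end{cases}$$
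This is the coefficient of $y^d$ in $g_i$.

Finally, fix an ample class $\omega$ and a bound $\ell$. Only finitely many $d\in\mathrm{NE}$ have $\omega\cdot d\le\ell$. Choose $N$ greater than $|d_+|$ for all of them. Then $f_i\equiv g_i$ modulo terms with $\omega\cdot d>\ell$, so (7) proves Theorem A modulo such terms. The theorem does not involve $N$, and $\ell$ is arbitrary. $\square$

## 5. Proof of Theorem B

Let $\Delta$ be the convex hull of the $v_i$. Its polar $\{\xi:\langle\xi,v_i\rangle\ge-1\text{ for all }i\}$ is the polytope of the nef divisor $-K_X$. The number $(-K_X)^{n-1}\cdot D_j$ is the normalized $(n-1)$-dimensional volume of the face $\langle\xi,v_j\rangle=-1$ [F, §5.3]. By polar duality, it is positive exactly when $v_j$ is a vertex of $\Delta$.

**The conditions hold.** Condition 1 is Theorem A. A term $d$ of (1) expresses $v_j$ as a convex combination of the other $v_i$. So $g_j=0$ when $v_j$ is a vertex, which gives condition 2. If $\sum c_jD_j=0$, then $\sum c_j\vartheta_j$ kills every $y^d$ with $d\in\mathbb L$, so (3) gives condition 3.

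**Uniqueness.** Let $\mathcal N$ be the set of $j$ for which $v_j$ is not a vertex. The linear relations among the $D_j$ are $\sum\langle\xi,v_j\rangle D_j=0$. The vertices span $\mathbb Q^n$, so no nonzero relation is supported on $\mathcal N$. Thus the $D_j$ with $j\in\mathcal N$ are linearly independent. Since $\widetilde S_j$ has constant term $D_j$, the $\widetilde S_j$ with $j\in\mathcal N$ are independent over the power series ring.

If $(H_j)$ and $(H_j')$ give two solutions, conditions 2 and 3 imply
$$\sum_{j\in\mathcal N}\langle\xi,v_j\rangle(H_j-H'_j)\widetilde S_j=0\qquad\text{for all }\xi.$$
Hence $H_j=H_j'$ for $j\in\mathcal N$, and the solutions coincide.

**The mirror map.** As functions of $q$, the $\widetilde D_j$ determine the derivations $\vartheta_j$, through $\vartheta_jq^d=(\widetilde D_j\cdot d)q^d$. Then $y^d$ is the unique element of $q^d(1+\mathfrak m)$ satisfying $\vartheta_jy^d=d_jy^d$ for all $j$. $\square$

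## 6. Givental's theorem as a by-product

This section is not needed above. It shows that the argument also proves the theorem on which [GI] relies.

The small $J$-function of $X$ has the form $e^{\sum D_i\log Q_i/z}(1+O(q))$. It satisfies every differential equation that the section $1$ satisfies under the quantum connection [CK, Ch. 10]. In the coordinates of Step 1, write
$$J=e^{\sum D_i\log y_i/z}\sum_{d\in\mathrm{NE}}J_d\,y^d,\qquad J_0=1 .$$
Set $t=0$ in (8) and restrict to the fibre. For $d\in\mathrm{NE}$ with $|d_+|<N$, this gives $(z\partial_y)^{d_+}J=(z\partial_y)^{d_-}J$. Comparing the coefficients of $e^{\sum D_i\log y_i/z}y^{-d_-}$ yields
$$J_d\prod_{d_i>0}\prod_{k=1}^{d_i}(D_i+kz)=\prod_{d_i<0}\ \prod_{k=d_i+1}^{0}(D_i+kz).$$
Thus $J_d=I_d$. Letting $N$ grow as in Step 3 gives $J=I$ under the mirror map (2).
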